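\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,dsfont}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\leb}{\mathscr{L}}
\newcommand{\one}{\mathds{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\step}[2]{\par\smallskip\noindent #1. \textit{#2}.}

\begin{document}
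\title[Sharp conditions for segregated solutions]{Segregated solutions of a cross-diffusion system with drifts: sharp conditions for existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the pressure laws for which a one-dimensional cross-diffusion system has global segregated solutions for all Lipschitz potentials and all segregated initial data. For power laws the exact range is $\alpha\geq0$, which includes logarithmic diffusion; the range previously known was $\alpha>\frac13$. The data may be measures, and need no moments and no finite energy. We then prove that segregated solutions are unique under a one-sided Osgood condition on the drifts. This is sharp: for every $\alpha>0$ and every concave modulus violating Osgood's condition, we construct drifts with that modulus and a stationary state from which a second segregated solution departs. The proofs use comparison arguments for the cumulative mass function and its inverse.
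\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the system
\begin{equation}\label{eq:main}
\left\lbrace\begin{aligned}
&\partial_t\varrho=\partial_x\big(\varrho\,\partial_x(f'(\varrho+\mu)+V)\big),\\
&\partial_t\mu=\partial_x\big(\mu\,\partial_x(f'(\varrho+\mu)+W)\big),
\end{aligned}\right.\qquad (t,x)\in(0,\infty)\times\R.
\end{equation}
The unknowns are two curves of probability measures, the potentials $V,W:\R\to\R$ are Lipschitz, and $f\in C^1((0,\infty))$ is convex. The function $P(s):=sf'(s)-f(s)$, which we call the pressure law, is continuous and non-decreasing. We add a constant to $f$ so that $P(1)=0$. The total density $S=\varrho+\mu$ then solves
\begin{equation}\label{eq:sum}
\partial_tS=\partial_x\big(\partial_xP(S)+\varrho V'+\mu W'\big).
\end{equation}
The model case is the \emph{power law} $f''(s)=s^{\alpha-2}$, $\alpha\in\R$, for which $P(s)=(s^\alpha-1)/\alpha$ if $\alpha\neq0$ and $P(s)=\log s$ if $\alpha=0$. We ask when \eqref{eq:main} has solutions whose two species never mix, and when these are unique.

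\subsection{Context and novelty}

\subsubsection{Background}
Without drifts, \eqref{eq:main} is the model of \cite{BT,GP} for populations that disperse to avoid crowding, and preservation of segregation was proved in \cite{BGHP}. In that case \eqref{eq:sum} is a closed equation. For power laws it has mass-preserving solutions when $\alpha>-1$ \cite{ERV}, and no solutions of finite mass when $\alpha\leq-1$ \cite{Vaz}. When $V'\neq W'$, the drift in \eqref{eq:sum} jumps at each interface between the species.

\subsubsection{State-of-the-art for system \eqref{eq:main}}
Kim and M\'esz\'aros \cite{KM} obtained segregated solutions with one interface, under an ordering condition on the drifts. Santambrogio and Schulz \cite[Theorem 3.4]{SS} allowed general segregated data and $V,W\in W^{1,\infty}(\R)$. Their theorem requires integrable data with finite second moments and finite energy, and a strictly convex $f\in C([0,\infty))\cap C^2((0,\infty))$ with $f(0)=0$, $P(\infty)=\infty$ and $f(s)\geq-Cs^\alpha$ for some $\alpha\in(\frac13,1)$. They remark, without proof, that semiconvexity conditions would give uniqueness. For $V=-x$, $W=x$ and mirror-symmetric data with one interface, a segregated solution is constructed for all $\alpha>0$ in \cite{CJSY}.

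Weak solutions that are allowed to mix have been constructed for smoother potentials and positive exponents in \cite{MP1,ES,MP2,Sk,Pa}; see \cite{Multi} for higher dimensions. A mixing solution and a segregated one may share their initial data \cite{CJSY,EP,Pa}. The existence theory for mixing solutions therefore does not supply segregated ones. Nor do these examples decide whether two \emph{segregated} solutions can share their data.

\subsubsection{Novelty}
Theorem \ref{thm:existence} shows that segregated solutions exist for all potentials and all segregated data \emph{if and only if}
\[
\int_0^1|P(s)|\dd s<\infty\qquad\text{and}\qquad P(\infty)=\infty.
\]
It also identifies the exact class of initial data, and it contains the existence theorem of \cite{SS}. For power laws the condition reads $\alpha\geq0$. The range is thus smaller than for the equation without drifts: when $-1<\alpha<0$ the pressure is bounded above, and cannot withstand two species that are driven hard into each other.

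Theorems \ref{thm:unique} and \ref{thm:nonunique} treat uniqueness. It fails in the class of segregated solutions, even when $V,W\in C^{1,\gamma}$ for all $\gamma<1$. The threshold is Osgood's condition on the modulus of continuity of $V',W'$.

\subsection{Set-up}

\subsubsection{Segregation}
We use the description introduced in \cite{SS}. Let
\[
F_t(x):=S_t((-\infty,x]),\qquad u_t(y):=\inf\{x:F_t(x)>y\}\quad(0<y<2)
\]
be the cumulative mass of $S_t=\varrho_t+\mu_t$ and its pseudo-inverse. An \emph{ordering} is a Borel set $A\subset(0,2)$ with $\leb(A)=1$. It lists the mass labels of the first species:
\begin{equation}\label{eq:order}
\varrho_t=(u_t)_\sharp(\one_A\leb),\qquad\mu_t=(u_t)_\sharp(\one_{A^c}\leb).
\end{equation}
If $S_t$ is absolutely continuous, this says that $\varrho_t=S_t\one_A(F_t)$ and $\mu_t=S_t\one_{A^c}(F_t)$.

\subsubsection{Strategy}
Under \eqref{eq:order}, the system reduces to the \emph{integrated equation}
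\begin{equation}\label{eq:F}
\partial_tF=\partial_xP(\partial_xF)+b(F,x)\,\partial_xF,\qquad b(y,x):=\one_A(y)V'(x)+\one_{A^c}(y)W'(x),
\end{equation}
whose formal Lagrangian version is $\partial_tu=-\partial_yP(1/\partial_yu)-b(y,u)$. In \cite{SS} the latter is solved as a gradient flow in $L^2(0,2)$, which is the source of the moment condition and of the exponent $\frac13$. We use no global energy. Tails and continuity in time are controlled by a barrier of constant flux. The density is bounded by Kruzhkov's doubling of variables \cite{Kr}, used with an explicit modulus as in Andrews--Clutterbuck \cite{AC}. A local energy estimate then allows us to pass to the limit by Minty's monotonicity argument, which also plays a part in \cite{SS}. These estimates use only a bound on $|b|$.

For uniqueness we compare $F$ with $\hat F+\eps$, which removes all boundary terms at infinity. For non-uniqueness we place ever smaller cells of each species on ever more sharply curved hills of their own potential. An instability then climbs from scale zero to a positive scale in finite time.

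\subsection{Plan of the paper and notations}

\subsubsection{Organisation of the paper}
The functional framework is set up in \S\ref{sec:func}, and the theorems are stated in \S\ref{sec:results}. In \S\ref{sec:reform} we justify \eqref{eq:F} and prove the comparison estimates, and in \S\ref{sec:solve} we solve \eqref{eq:F}. Theorem \ref{thm:existence} is proved in \S\ref{sec:exist}, and Theorems \ref{thm:unique} and \ref{thm:nonunique} in \S\ref{sec:unique}.

\subsubsection{Notations}
We write $\leb$ for Lebesgue measure, $z_\pm=\max\{\pm z,0\}$, and $\cW_p$ for the Wasserstein distances. A subscript $t$ denotes a time slice, never a derivative. The values $P(0)\in[-\infty,0]$ and $P(\infty)\in[0,\infty]$ are limits. We fix Borel representatives of $V',W'$ and a constant $K$ with $|V'|,|W'|\leq K$. A \emph{modulus} is a continuous, concave, non-decreasing function $\omega:[0,\infty)\to[0,\infty)$ that vanishes only at $0$.

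\section{Functional Framework}\label{sec:func}

We recall some standard facts. One has $(u_t)_\sharp\leb=S_t$, and narrow convergence of measures of mass $2$ is equivalent to a.e.\ convergence of their pseudo-inverses. If $S_t$ has no atoms, then $F_t(u_t(y))=y$ for all $y$, and $u_t(F_t(x))=x$ for $S_t$-a.e.\ $x$. If $G\in W^{1,1}_\loc$ is scalar and $m$ is Lipschitz, then $\nabla m(G)=m'(G)\nabla G$ a.e., and $\nabla G=0$ a.e.\ on the preimage of any null set \cite[\S2.1]{Zi}.

We set
\[
\Gamma(\Lambda):=\int_0^\Lambda\big(P(\Lambda)-P(s)\big)\dd s.
\]
If $P\in L^1(0,1)$, then $\Gamma$ is finite and non-decreasing, and
\begin{equation}\label{eq:Gamma}
\Gamma(s)\leq\int_0^s|P|,\qquad s|P(s)|\leq\int_0^s|P|\leq\Gamma(1)\qquad(0<s\leq1).
\end{equation}

\begin{definition}[Admissible functions and mass functions]
Let $0<T\leq\infty$. A locally bounded function $G$ on $[0,T)\times\R$, non-decreasing in $x$, is \emph{admissible} if
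\[
G\in C([0,T);L^1_\loc(\R))\cap W^{1,1}_\loc((0,T)\times\R),\qquad P(\partial_xG)\in L^1_\loc(0,T;W^{1,1}_\loc(\R)).
\]
We then write $\cR[G]:=\partial_tG-\partial_xP(\partial_xG)$. An admissible $F$ is a \emph{mass function} if $F_t(x)=S_t((-\infty,x])$ for a narrowly continuous curve $(S_t)_{0\leq t<T}$ of non-negative measures of mass $2$.
\end{definition}

By tightness, a mass function tends to $0$ and $2$ as $x\to\mp\infty$, uniformly on compact subsets of $[0,T)$.

\begin{lemma}[Kato-type inequality]\label{lem:kato}
Let $G,H$ be admissible, $D=G-H$, $0<t_1<T$, and let $I=\R$ or $I=(-\infty,x_0)$. Assume that the sets $I\cap\{D_t>0\}$, $0\leq t\leq t_1$, are uniformly bounded. In the second case, assume also that $D_t(x_0)\leq0$ for a.e.\ $t\leq t_1$. Then $t\mapsto\int_I(D_t)_+\dd x$ is continuous on $[0,t_1]$ and locally absolutely continuous on $(0,t_1)$, and
\[
\ddt\int_I(D_t)_+\dd x\leq\int_{I\cap\{D_t>0\}}\big(\cR[G]-\cR[H]\big)\dd x.
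\]
\end{lemma}

\begin{proof}
The derivative equals $\int_{I\cap\{D_t>0\}}\partial_tD\dd x$. So we must show that $\int_{I\cap\{D_t>0\}}\partial_xQ\dd x\leq0$, where $Q=P(\partial_xG)-P(\partial_xH)$. For a.e.\ $t$, both $D_t$ and $Q_t$ are locally absolutely continuous, and $Q\,\partial_xD\geq0$ a.e. Let $(p,q)$ be a component of $I\cap\{D_t>0\}$, so that $D_t(p)=D_t(q)=0$. Every right neighbourhood of $p$ contains a set of positive measure on which $\partial_xD>0$. Hence $Q_t(p)\geq0$, and likewise $Q_t(q)\leq0$. Summing over the components gives the claim.
\end{proof}

An ordering $A$ is \emph{compatible} with $\varrho_0,\mu_0\in\Prob(\R)$ if \eqref{eq:order} holds at $t=0$.

\begin{lemma}[Compatible orderings]\label{lem:data}
A compatible ordering exists if and only if the non-atomic parts of $\varrho_0$ and $\mu_0$ are mutually singular. If $\varrho_0\perp\mu_0$, it is unique up to null sets.
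\end{lemma}

\begin{proof}
Let $Z$ be the set of atoms of $S_0$. Outside $u_0^{-1}(Z)$ we have $F_0(u_0(y))=y$. So if $A$ is compatible, the two non-atomic parts are concentrated on $F_0^{-1}(A)$ and $F_0^{-1}(A^c)$. Conversely, let $E\subset\R\setminus Z$ be a Borel set that carries the non-atomic part of $\varrho_0$, with $\mu_0(E)=0$. Take for $A$ the union of $u_0^{-1}(E)$ and, for each $z\in Z$, a subinterval of $u_0^{-1}(\{z\})$ of length $\varrho_0(\{z\})$. Finally, if $\varrho_0(E^c)=\mu_0(E)=0$ for some Borel set $E$, then \eqref{eq:order} forces $A=u_0^{-1}(E)$ up to a null set.
\end{proof}

\section{Main Results}\label{sec:results}

\begin{definition}[Segregated weak solution]\label{def:sol}
A \emph{weak solution} of \eqref{eq:main} on $[0,T)$ is a pair of narrowly continuous curves $\varrho,\mu:[0,T)\to\Prob(\R)$, whose values are absolutely continuous for a.e.\ $t$, such that
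\[
P(S)\in L^1_\loc(0,T;W^{1,1}_\loc(\R)),\qquad P(S)_+\in L^1_\loc(0,T;L^\infty(\R)),
\]
and, in the sense of distributions on $(0,T)\times\R$,
\[
\partial_t\varrho=\partial_x\Big(\frac\varrho S\,\partial_xP(S)+\varrho V'\Big),\qquad
\partial_t\mu=\partial_x\Big(\frac\mu S\,\partial_xP(S)+\mu W'\Big).
\]
It is \emph{segregated}, with ordering $A$, if \eqref{eq:order} holds for a.e.\ $t$.
\end{definition}

The quotients are taken to be $0$ on $\{S=0\}$, where $\partial_xP(S)=0$ a.e. By continuity, \eqref{eq:order} holds for all $t\in[0,T)$. The definition in \cite{SS} asks that $\sqrt S\,\partial_xf'(S)=\partial_xP(S)/\sqrt S$ belong to $L^2_\loc(0,\infty;L^2(\R))$. This implies our two conditions on $P(S)$, by the Cauchy--Schwarz inequality.

\begin{assumption}\label{ass}
The pressure law satisfies
\[
\mathrm{(H_0)}\quad\int_0^1|P(s)|\dd s<\infty,\qquad\qquad\mathrm{(H_\infty)}\quad P(\infty)=\infty.
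\]
\end{assumption}

\begin{rem}[Admissible $f$]
For $f\in C^2$ these conditions read $\int_0^1s^2f''<\infty$ and $\int_1^\infty sf''=\infty$. For power laws they are $\alpha>-1$ and $\alpha\geq0$, respectively. Strict convexity is not required.
\end{rem}

\begin{thm}[Sharp existence theorem]\label{thm:existence}
System \eqref{eq:main} has a global segregated weak solution for all Lipschitz $V,W$ and all mutually singular $\varrho_0,\mu_0\in\Prob(\R)$ if and only if Assumption \ref{ass} holds. More precisely:
\begin{enumerate}
\item[(i)] Let Assumption \ref{ass} hold and let $V,W$ be Lipschitz. A pair $\varrho_0,\mu_0\in\Prob(\R)$ is the initial datum of a segregated weak solution if and only if its non-atomic parts are mutually singular. For each compatible ordering there is a global solution with that ordering, which satisfies
\begin{equation}\label{eq:reg}
P(S_t)\leq3K+\frac6t\quad(t>0),\qquad P(S)\in L^2_\loc(0,\infty;H^1_\loc(\R)).
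\end{equation}
If $S_0\in L^\infty(\R)$, it also satisfies $S\in L^\infty((0,\infty)\times\R)$.
\item[(ii)] Suppose in addition that $P(s)-P(0)\leq Cs^\alpha$ on $(0,1)$ for some $\alpha\in(\frac13,1)$, and that $S_0$ has a finite second moment. Then this solution is continuous in $\cW_2$ on $[0,\infty)$, and $\partial_xP(S)/\sqrt S\in L^2_\loc(0,\infty;L^2(\R))$.
\item[(iii)] If $\mathrm{(H_0)}$ fails, there is no weak solution on any interval $[0,T)$, whatever the Lipschitz potentials and the data.
\item[(iv)] If $\mathrm{(H_0)}$ holds and $\mathrm{(H_\infty)}$ fails, then for every $T>0$ there are $V,W\in C_c^\infty(\R)$ for which no segregated weak solution on $[0,T)$ starts from $\varrho_0=\one_{(-1,0)}$, $\mu_0=\one_{(0,1)}$.
\end{enumerate}
\end{thm}

Our next two theorems concern uniqueness.

\begin{thm}[Uniqueness and stability]\label{thm:unique}
Let $(\varrho,\mu)$ and $(\hat\varrho,\hat\mu)$ be segregated weak solutions on $[0,T)$ with the same ordering $A$.
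\begin{enumerate}
\item[(i)] Suppose that, for some modulus $\omega$,
\begin{equation}\label{eq:onesided}
V'(x)-V'(x')\leq\omega(x'-x),\qquad W'(x)-W'(x')\leq\omega(x'-x)\qquad(x<x').
\end{equation}
Let $\mathsf d(t):=\cW_1(\varrho_t,\hat\varrho_t)+\cW_1(\mu_t,\hat\mu_t)$. If $\mathsf d(0)<\infty$, then
\[
\mathsf d(t)\leq\mathsf d(0)+2\int_0^t\omega\big(\mathsf d(s)/2\big)\dd s.
\]
In particular, if $\int_0^1\mathrm ds/\omega(s)=\infty$, solutions with the same data coincide. If $V'',W''\geq-L$ with $L>0$, then $\mathsf d(t)\leq e^{Lt}\mathsf d(0)$.
\item[(ii)] Let $V,W$ be merely Lipschitz. Suppose that $A$ is a finite union of intervals, that $S,\hat S\leq\Lambda$, and that $P(s)-cs$ is non-decreasing on $(0,\Lambda]$ for some $c>0$, as is the case for power laws with $\alpha\leq1$. Then solutions with the same data coincide.
\end{enumerate}
\end{thm}

For mutually singular data the ordering is determined by Lemma \ref{lem:data}. So Assumption \ref{ass} and the Osgood condition in (i) give exactly one global segregated solution. For bounded solutions, the existence of an ordering already follows from $\varrho\mu=0$ a.e.; see Lemma \ref{lem:auto}.

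\begin{thm}[Osgood's condition is sharp]\label{thm:nonunique}
Let $f\in C^3((0,\infty))$ satisfy $f''>0$, $P(0)>-\infty$ and $P(\infty)=\infty$; for instance, take any power law with $\alpha>0$. Let $\omega$ be a modulus with $\int_0^1\mathrm ds/\omega(s)<\infty$. Then there are Lipschitz potentials $V,W\in C^1(\R)$ with
\[
|V'(x)-V'(x')|+|W'(x)-W'(x')|\leq C\omega(|x-x'|)\qquad(x,x'\in\R),
\]
and two distinct bounded global segregated weak solutions with the same initial data and the same ordering. One of them is stationary.
\end{thm}

\begin{rem}[Comments on the main results]
Under the hypotheses of \cite{SS}, convexity gives $P(s)-P(0)\leq f(2s)-2f(s)\leq Cs^\alpha$ on $(0,1)$. So parts (i) and (ii) of Theorem \ref{thm:existence} recover \cite[Theorem 3.4]{SS}, in its original notion of solution and without the energy assumption. For $0<\alpha\leq\frac13$, that notion has to be relaxed. Indeed, the Barenblatt solution has $\partial_xP(S)/S=-x/((1+\alpha)t)$ and an infinite second moment.

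Theorem \ref{thm:nonunique} does not cover $\alpha=0$. Its example has infinitely many interfaces, which for $\alpha\leq1$ is unavoidable by Theorem \ref{thm:unique}(ii). We do not decide uniqueness for $\alpha>1$ with finitely many interfaces and non-Osgood drifts.
\end{rem}

\section{Integrated and Lagrangian Reformulations}\label{sec:reform}

\subsection{The integrated equation}

\begin{lemma}[Equivalence with the system]\label{lem:equiv}
\hfill
\begin{enumerate}
\item[(a)] For every weak solution, $F$ is a mass function and $\cR[F]=\varrho V'+\mu W'$ a.e. In particular $|\cR[F]|\leq K\partial_xF$, and a segregated solution satisfies \eqref{eq:F}. Moreover, for every non-negative $\psi\in C_c^\infty((0,T))$,
\begin{equation}\label{eq:neg}
\int_0^T\psi(t)P(S_t(x))_-\dd t\leq C_\psi(1+|x|)\qquad\text{for a.e.\ }x.
\end{equation}
\item[(b)] If a mass function solves \eqref{eq:F} a.e.\ and $P(S)_+\in L^1_\loc(0,T;L^\infty(\R))$, then \eqref{eq:order} defines a segregated weak solution.
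\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:sum}, $\partial_tF=\partial_xP(S)+\varrho V'+\mu W'+c$, where $c$ is a distribution in $t$ alone. The function $Q(x):=\int\psi P(S)\dd t$ is bounded above, and
\[
Q'(x)=-\int\psi'F\dd t-\int\psi\,(\varrho V'+\mu W')\dd t-\langle c,\psi\rangle.
\]
The first term tends to $0$ as $|x|\to\infty$, and the second belongs to $L^1(\R)$. Thus $Q(x)=-\langle c,\psi\rangle x+o(|x|)$, and the upper bound forces $\langle c,\psi\rangle=0$. Hence $c=0$ and $Q=o(|x|)$. Since $\int\psi P(S)_+\dd t$ is bounded, \eqref{eq:neg} follows.

(b) Let $m(y):=\leb(A\cap(0,y))$. By the chain rule, $\partial_xm(F)=\varrho$ and
\[
\partial_tm(F)=\one_A(F)\,\partial_tF=\frac\varrho S\,\partial_xP(S)+\varrho V'.
\]
Differentiating in $x$ gives the equation for $\varrho$, and the argument for $\mu$ is the same. Narrow continuity follows from \eqref{eq:order}, because $u_s\to u_t$ a.e.\ as $s\to t$.
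\end{proof}

The next lemma is a form of the uniqueness argument for one-dimensional nearly incompressible flows; compare \cite{Gu} and the introduction of \cite{Pa}.

\begin{lemma}[The ordering is automatic]\label{lem:auto}
A weak solution with $S\in L^\infty_\loc((0,T)\times\R)$ and $\varrho\mu=0$ a.e.\ is segregated.
\end{lemma}

\begin{proof}
Here $\theta:=\varrho/S\in\{0,1\}$, and Lemma \ref{lem:equiv} gives $\partial_t\varrho=\partial_x(\theta\,\partial_tF)$. Let $\psi\in C_c^\infty((0,T))$ and $\eta\in C_c^\infty((0,2))$. The function $\varphi=\psi(t)\eta(F)$ has compact support, with $\partial_t\varphi\in L^1$ and $\partial_x\varphi\in L^\infty$. By mollification it may be used as a test function. The terms containing $\eta'$ cancel because $\varrho=\theta\,\partial_xF$, leaving
\[
0=\iint\psi'\eta(F)\varrho\dd x\dd t=\iint\psi'(t)\eta(y)\,\theta(t,u_t(y))\dd y\dd t.
\]
So $\theta(t,u_t(y))$ does not depend on $t$, and it is the indicator of an ordering.
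\end{proof}

\subsection{Comparison estimates}

\begin{lemma}[Comparison in mass coordinates]\label{lem:L1}
Let $F,\hat F$ be mass functions with pseudo-inverses $u,\hat u$. Let $\beta,\hat\beta$ be bounded Borel functions of $(t,y)$ such that
\[
\cR[F]\leq\beta(t,F)\,\partial_xF,\qquad\cR[\hat F]\geq\hat\beta(t,\hat F)\,\partial_x\hat F.
\]
Then, for $0<t<T$,
\[
\int_0^2(\hat u_t-u_t)_+\dd y\leq\int_0^2(\hat u_0-u_0)_+\dd y+\int_0^t\int_{\{\hat u_s>u_s\}}(\beta-\hat\beta)\dd y\dd s.
\]
\end{lemma}

\begin{proof}
For $0<\eps<2$, the function $D=F-\hat F-\eps$ is negative for large $|x|$, so Lemma \ref{lem:kato} applies with $I=\R$. By Fubini's theorem,
\[
E_\eps(t):=\int_\R(D_t)_+\dd x=\int_\eps^2\big(\hat u_t(y-\eps)-u_t(y)\big)_+\dd y.
\]
Let $Y_\eps(t)$ be the set where the last integrand is positive. For a.e.\ $t$, the functions $F_t,\hat F_t$ are continuous. Then, for all but countably many $y\in(\eps,2)$,
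\[
y\in Y_\eps(t)\iff D_t(u_t(y))>0\iff D_t(\hat u_t(y-\eps))>0.
\]
Also, $D_t>0$ implies $F_t>\eps$ and $\hat F_t<2-\eps$. Changing variables in Lemma \ref{lem:kato} therefore gives
\[
E_\eps(t)\leq E_\eps(0)+\int_0^t\int_{Y_\eps(s)}\big(\beta(s,y)-\hat\beta(s,y-\eps)\big)\dd y\dd s.
\]
As $\eps\downarrow0$, the sets $Y_\eps(s)$ increase to $\{\hat u_s>u_s\}$, up to null sets. We conclude by monotone convergence and the continuity of translations in $L^1$.
\end{proof}

Assume $\mathrm{(H_0)}$. For $\Lambda,c>0$ we define the barrier
\[
h_{\Lambda,c}(x):=\frac1c\int_0^\Lambda\big(cx+P(\Lambda)-P(s)\big)_+\dd s.
\]
It is non-negative, non-decreasing and Lipschitz, and it tends to $0$ at $-\infty$. For a.e.\ $x$, its derivative is $\leb(\{s\in(0,\Lambda):P(s)<P(\Lambda)+cx\})$. Since $P$ is continuous, we obtain
\begin{equation}\label{eq:h}
P(h_{\Lambda,c}'(x))=\max\{P(0),\,P(\Lambda)+\min\{cx,0\}\},\qquad h_{\Lambda,c}(x)=\frac{\Gamma(\Lambda)}c+\Lambda x\quad(x\geq0).
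\end{equation}

\begin{lemma}[Displacement of mass]\label{lem:barrier}
Assume $\mathrm{(H_0)}$, and let $F$ be a mass function with $|\cR[F]|\leq K\partial_xF$. Let $x_0\in\R$, $r,m>0$ and $0<t<T$. If $F_s(x_0-Ks)\leq m$ for $0\leq s\leq t$, then
\begin{equation}\label{eq:barrier}
F_t(x_0-Kt-r)\leq F_0(x_0)+2\sqrt{t\,\Gamma(m/r)}.
\end{equation}
Consequently, for $0\leq s<t<T$, $x\in\R$ and $\ell=K(t-s)+r$,
\begin{equation}\label{eq:levy}
F_t(x-\ell)-2\sqrt{(t-s)\Gamma(2/r)}\leq F_s(x)\leq F_t(x+\ell)+2\sqrt{(t-s)\Gamma(2/r)}.
\end{equation}
\end{lemma}

\begin{proof}
The function $G(s,x):=F_s(x-Ks)$ satisfies $\cR[G]\leq0$. For $\delta,c>0$, let
\[
H(s,x):=F_0(x_0)+\delta+cs+h_{m/r,c}(x-x_0+r).
\]
By \eqref{eq:h}, $\cR[H]\geq0$ and $H(s,x_0)\geq m\geq G(s,x_0)$. On $I=(-\infty,x_0)$ we have $G\leq H$ at $s=0$, and also near $-\infty$ uniformly in $s\leq t$. Lemma \ref{lem:kato} and right-continuity give $G(t,\cdot)\leq H(t,\cdot)$ on $I$. At $x=x_0-r$ this reads
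\[
F_t(x_0-Kt-r)\leq F_0(x_0)+\delta+ct+\Gamma(m/r)/c.
\]
Let $\delta\to0$ and minimise over $c$ to get \eqref{eq:barrier}. For \eqref{eq:levy}, take $m=2$, start at time $s$, and apply the result also to the reflected measures.
\end{proof}

\section{Solution of the Integrated Equation}\label{sec:solve}

We allow a more general drift than $b$, since this is needed in \S\ref{sec:unique}.

\begin{prop}\label{prop:scalar}
Let Assumption \ref{ass} hold, let $A$ be an ordering, and let $S_0$ be a non-negative measure of mass $2$. Let $c_1,c_2:(0,\infty)\times[0,2]\times\R\to[-K,K]$ be Borel functions of $(t,y,x)$ that are continuous in $y$, and set $B:=\one_A(y)c_1+\one_{A^c}(y)c_2$. Then there is a mass function $F$ on $[0,\infty)$, with initial measure $S_0$, such that
\[
\cR[F]=B(t,F,x)\,\partial_xF\quad\text{a.e.}
\]
and \eqref{eq:reg} holds. If $S_0$ is bounded, then so is $S$.
\end{prop}

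\subsection{Regularisation}
Convolve $s\mapsto P(\min\{\max\{s,1/n\},n\})$, $s\in\R$, with a standard mollifier supported in $[-\frac1{2n},\frac1{2n}]$. Add $s/n$, and subtract a constant so that the resulting function $P_n$ vanishes at $1$. Then $P_n$ is smooth, all its derivatives are bounded, and $P_n'\geq1/n$. Moreover $P_n\to P$ locally uniformly in $(0,\infty)$, $P_n(0)\to P(0)$, and
\begin{equation}\label{eq:Pn}
|P_n(s)|\leq|P(s/2)|+C,\qquad P_n(s)-P_n(0)\leq P(2s)-P(0)+s\qquad(0<s\leq1).
\end{equation}
In particular $P_n\to P$ in $L^1(0,1)$. By \eqref{eq:Gamma}, the functions $\Gamma_n$ associated with $P_n$ satisfy
\begin{equation}\label{eq:Gn}
\sup_n\Gamma_n(\Lambda)<\infty\quad(\Lambda>0),\qquad\lim_{\Lambda\to0}\sup_n\Gamma_n(\Lambda)=0.
\end{equation}

Extend $c_j$ by constants in $y$ and by zero for $t\leq0$. Let $c_j^n$ and $\theta_n$ be mollifications of $c_j$ and $\one_A$. Then
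\begin{equation}\label{eq:cn}
\theta_n\to\one_A\ \text{ in }L^1(0,2),\qquad\sup_{y\in[0,2]}|c^n_j-c_j|\to0\ \text{ in }L^1_\loc((0,\infty)\times\R).
\end{equation}
Put $B_n:=\theta_nc_1^n+(1-\theta_n)c_2^n$, and consider
\begin{equation}\label{eq:approx}
\partial_tF^n=\partial_xP_n(\partial_xF^n)+B_n(t,F^n,x)\,\partial_xF^n,
\end{equation}
with $F^n_0$ the convolution of $F_0$ with a centred Gaussian of variance $1/n$. This equation is uniformly parabolic, with smooth coefficients and linear growth in the gradient. By \cite[Chapter V, Theorem 8.1]{LSU} and the Schauder estimates, it has a global smooth solution, which is bounded together with its derivatives on bounded time intervals.

Both $F^n$ and $S^n:=\partial_xF^n$ solve linear uniformly parabolic equations with bounded coefficients. The maximum principle gives $S^n>0$, and comparison with exponentials shows that $F^n\to0,2$ as $x\to\mp\infty$, locally uniformly in $t\geq0$. So $F^n$ is a mass function for the law $P_n$. By \eqref{eq:levy} and \eqref{eq:Gn},
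\begin{equation}\label{eq:tight}
\text{the curves $S^n$ are uniformly tight and narrowly equicontinuous on each $[0,T]$.}
\end{equation}
The inverse $u^n$ is smooth on $[0,\infty)\times(0,2)$, and differentiating $F^n_t(u^n_t(y))=y$ gives
\begin{equation}\label{eq:lag}
\partial_tu^n=\partial_y\Psi_n(\partial_yu^n)-B_n(t,y,u^n),\qquad\Psi_n(w):=-P_n(1/w).
\end{equation}
The function $\Psi_n$ is increasing, and $\Psi_n(1)=0$.

\subsection{Uniform estimates}

\begin{lemma}[Bound on the pressure]\label{lem:Linf}
If $t_0>0$ and $P_n(S^n_0)\leq2/t_0$, then $P_n(S^n_t)\leq3K+6/(t+t_0)$ for all $t\geq0$.
\end{lemma}

\begin{proof}
We omit the index $n$. For $0\leq h\leq2$, set
\[
\lambda(t):=K+\frac2{t+t_0},\qquad q(t,h):=\frac1{P^{-1}(\lambda(t)(3-h))}\in(0,1],\qquad U(t,h):=\int_0^hq(t,h')\dd h'.
\]
Then $\partial_h\Psi(\partial_hU)=\lambda$, $\partial_hq>0$, and $\partial_tq=-(\lambda'/\lambda)(3-h)\partial_hq$. Since $0<-\lambda'/\lambda\leq1/(t+t_0)$, we get $\partial_tU\leq3/(t+t_0)$. We claim that
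\[
Z:=u_t(y_2)-u_t(y_1)-U(t,y_2-y_1)\geq0\qquad(0<y_1<y_2<2).
\]
This holds at $t=0$, because $\partial_yu_0\geq1/P^{-1}(2/t_0)\geq q(0,\cdot)$.

Suppose that $Z$ has a negative infimum over $0\leq t\leq T$. Since $U(t,h)\leq h$, the difference $y_2-y_1$ is bounded away from $0$ along a minimising sequence. Then $u_t(y_2)$ is bounded below and $u_t(y_1)$ is bounded above, so both are bounded, as $Z<0$. Since $0<F<2$, the points $y_1,y_2$ stay in a compact subset of $(0,2)$. The infimum is thus attained, at a positive time. At that point $\partial_tZ\leq0$ and
\[
\partial_yu(y_1)=\partial_yu(y_2)=\partial_hU,\qquad\partial_{yy}u(y_2)\geq\partial_{hh}U,\qquad-\partial_{yy}u(y_1)\geq\partial_{hh}U.
\]
By \eqref{eq:lag}, $\partial_tZ\geq2\lambda-2K-\partial_tU\geq1/(t+t_0)>0$, a contradiction.

Letting $y_2\to y_1$ in the claim gives $\partial_yu\geq q(t,0)$, that is, $P(S)\leq3\lambda$.
\end{proof}

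Such a $t_0$ exists for each $n$, so $P_n(S^n_t)\leq3K+6/t$. By $\mathrm{(H_\infty)}$, for each $\tau>0$ the densities $S^n_t$ are bounded uniformly in $t\geq\tau$ and in large $n$. If $S_0$ is bounded, then $t_0$ can be chosen independent of $n$, and we may take $\tau=0$.

\begin{lemma}[Local energy estimate]\label{lem:H1}
The sequence $\chi_n:=P_n(S^n)$ is bounded in the space $L^2(\tau,T;H^1(-L,L))$ for all $0<\tau<T$ and $L>0$.
\end{lemma}

\begin{proof}
It suffices to consider large $n$. The constants below do not depend on $n$.

\step{1}{The case $P(0)>-\infty$} Here $\chi_n$ and $\int_0^{S^n}P_n$ are uniformly bounded away from $t=0$. Multiply $\partial_tS^n=\partial_x(\partial_x\chi_n+S^nB_n)$ by $\xi^2\chi_n$, with $\xi\in C_c^\infty((0,\infty)\times\R)$. Integration by parts and Young's inequality give $\iint\xi^2|\partial_x\chi_n|^2\leq C$.

\step{2}{Positivity when $P(0)=-\infty$} Let $h=h_{1,1}$, and let $h_n$ be the same barrier for $P_n$. Then $h>0$ on $\R$, and $|h_n-h|\leq\|P_n-P\|_{L^1(0,1)}$. By \eqref{eq:tight}, there is $R\geq L$ with $F^n_t(R)\geq1$ for $t\leq T$. Fix $a>0$ such that $h_n(-a)\leq\min\{\tau,1\}$ for large $n$. For $t_1\in[\tau,T]$ and $\delta>0$, consider on $[0,t_1]\times(-\infty,R)$ the functions
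\[
G(t,x):=t-t_1-\delta+h_n(x-R-a),\qquad H(t,x):=F^n_t(x+Kt).
\]
We have $G\leq H$ at $t=0$, at $x=R$ and near $-\infty$. With $\cR$ formed from $P_n$, we also have $\cR[H]\geq0$. Where $G>H$, the value of $h_n$ is positive and its argument is negative, so $\cR[G]=0$ by \eqref{eq:h}. Lemma \ref{lem:kato} gives $G\leq H$, whence
\[
F^n_{t_1}(-L)\geq h_n(-L-KT-R-a).
\]
The right-hand side has a positive limit. A symmetric argument applies to $2-F^n$. Hence the maps $(t,x)\mapsto(t,F^n_t(x))$ send $[\tau,T]\times[-L,L]$ into a fixed compact set $\mathcal K\subset(0,\infty)\times(0,2)$.

\step{3}{Lagrangian estimate} Write $w=\partial_yu^n$, $\Psi=\Psi_n(w)$ and $e(w)=\int_1^w\Psi_n$, so that $0\leq e(w)\leq(1+w)|\Psi|$. Choose $\xi\in C_c^\infty((0,\infty)\times(0,2))$ with $0\leq\xi\leq1$ and $\xi=1$ on $\mathcal K$. Multiplying $\partial_tw=\partial_y(\partial_y\Psi-B_n)$ by $\xi^4\Psi$ and using Young's inequality, we find
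\[
X:=\iint\xi^4|\partial_y\Psi|^2\leq C+C\iint\xi^2\big(e(w)+\Psi^2\big).
\]
On the support of $\xi$ we have $|\Psi|\leq C(1+w)$. This follows from Lemma \ref{lem:Linf} where $w\leq1$, and from \eqref{eq:Gamma} and \eqref{eq:Gn} where $w>1$. By \eqref{eq:tight}, the integral of $w$ over each time slice of this support is uniformly bounded. Therefore
\[
\int\xi^2\big(e(w)+\Psi^2\big)\dd y\leq C\sup_y\xi^2|\Psi|,\qquad
\sup_y\xi^2|\Psi|\leq\int|\partial_y(\xi^2\Psi)|\dd y\leq C+C\Big(\int\xi^4|\partial_y\Psi|^2\dd y\Big)^{1/2}.
\]
Thus $X\leq C+C\sqrt X$. It follows that $X$ and $\int\sup_y(\xi^2\Psi)^2\dd t$ are bounded. Under the change of variables $y=F^n_t(x)$, we have $\Psi=-\chi_n$ and $|\partial_y\Psi|^2\dd y=|\partial_x\chi_n|^2\dd x/S^n$. The upper bound on $S^n$ completes the proof.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Proposition \ref{prop:scalar}]
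\step{1}{Compactness} By \eqref{eq:tight} and the Ascoli--Arzel\`a theorem, a subsequence of $S^n$ converges narrowly, locally uniformly in $t\geq0$, to a narrowly continuous curve starting at $S_0$. By Lemmas \ref{lem:Linf} and \ref{lem:H1}, we may assume that, locally in $(0,\infty)\times\R$,
\[
F^n\to F\ \text{ uniformly},\qquad S^n\overset*\rightharpoonup S\ \text{ in }L^\infty,\qquad\chi_n\rightharpoonup\chi\ \text{ in }L^2_tH^1_x.
\]

\step{2}{The pressure} For $0\leq\varphi\in C_c^\infty((0,\infty)\times\R)$,
\[
\iint\varphi S^n\chi_n=-\iint F^n\partial_x(\varphi\chi_n)\to-\iint F\,\partial_x(\varphi\chi)=\iint\varphi S\chi.
\]
So the inequality $(S^n-k)(\chi_n-P_n(k))\geq0$ passes to the limit. Almost everywhere, we get $(S-k)(\chi-P(k))\geq0$ for all rational $k>0$. By continuity of $P$, this gives $\chi=P(S)$ where $S>0$, and $\chi\leq P(0)$ where $S=0$. If $P(0)=-\infty$, the latter set is null. Otherwise $\chi\geq\lim P_n(0)=P(0)$. In both cases $\chi=P(S)$, and \eqref{eq:reg} follows.

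\step{3}{The drift} The primitives $m_n(y)=\int_0^y\theta_n$ converge uniformly to $m(y)=\leb(A\cap(0,y))$. Hence
\[
\theta_n(F^n)S^n=\partial_xm_n(F^n)\overset*\rightharpoonup\partial_xm(F)=\one_A(F)S\qquad\text{locally in }L^\infty.
\]
By \eqref{eq:cn} and continuity in $y$, we have $c^n_j(t,F^n,x)\to c_j(t,F,x)$ in $L^1_\loc$. So $B_n(t,F^n,x)S^n\to B(t,F,x)S$ in distributions, and we may pass to the limit in \eqref{eq:approx}. The limit equation shows that $\partial_tF\in L^2_\loc$, so $F$ is a mass function.
\end{proof}

\section{Existence of Segregated Solutions and Its Limits}\label{sec:exist}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
The equivalence follows from (i), (iii) and (iv).

\step{1}{Proof of \textup{(i)}} The ordering of a segregated solution is compatible with its data, so the condition on the data is necessary by Lemma \ref{lem:data}. Conversely, given a compatible ordering, apply Proposition \ref{prop:scalar} with $c_1=V'(x)$ and $c_2=W'(x)$, and then Lemma \ref{lem:equiv}(b).

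\step{2}{Second moments in \textup{(ii)}} Fix $T$, and let $N_k:=\sup_{t\leq T}F_t(-2^k-Kt)$ for $k\geq1$. We have $\Gamma(\Lambda)\leq C\Lambda^{1+\alpha}$ for $\Lambda\leq1$. Apply \eqref{eq:barrier} with $x_0=-2^k$, $r=2^k$ and $m=N_k$. Together with Young's inequality, this gives
\[
N_{k+1}\leq F_0(-2^k)+C(2^{-k}N_k)^{\frac{1+\alpha}2}\leq F_0(-2^k)+\frac18N_k+C\,2^{-k\frac{1+\alpha}{1-\alpha}},
\]
which is trivial if $N_k=0$. Since $\frac{1+\alpha}{1-\alpha}>2$ and $\sum_k4^kF_0(-2^k)<\infty$, we obtain $\sum_k4^kN_k<\infty$. The right tail is treated in the same way. So $x^2$ is uniformly integrable with respect to $S_t$ for $t\leq T$, and the narrow continuity of $\varrho,\mu$ improves to continuity in $\cW_2$. By \eqref{eq:Pn}, the same argument bounds the second moments of $S^n_t$ uniformly in $n$.

\step{3}{Dissipation in \textup{(ii)}} Let $f_n(s):=s\int_1^s(P_n(\sigma)-P_n(0))\sigma^{-2}\dd\sigma$, so that $sf_n''=P_n'$. By \eqref{eq:Pn}, $|f_n(s)|\leq Cs^\alpha$ on bounded sets, uniformly in $n$. Since $\alpha>\frac13$, H\"older's inequality and Step 2 give
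\[
\int(S^n_t)^\alpha\dd x\leq\Big(\int(1+x^2)S^n_t\dd x\Big)^\alpha\Big(\int(1+x^2)^{-\frac\alpha{1-\alpha}}\dd x\Big)^{1-\alpha}\leq C.
\]
Thus $\int|f_n(S^n_t)|\dd x\leq C$ for $\tau\leq t\leq T$. Let $\zeta_R(x)=\zeta(x/R)$ be a standard cut-off. Testing the equation for $S^n$ with $\zeta_R^2f_n'(S^n)$ yields
\[
\ddt\int\zeta_R^2f_n(S^n)+\frac12\int\zeta_R^2\frac{|\partial_x\chi_n|^2}{S^n}\leq CK^2+C\int|\zeta_R'|^2S^nf_n'(S^n)^2.
\]
For fixed $n$ we have $f_n'(s)=O(1+|\log s|)$ on bounded sets, so the last term is $O(1/R)$. Letting $R\to\infty$ gives $\int_\tau^T\int|\partial_x\chi_n|^2/S^n\leq C$. This bound passes to the weak limit, because the functional is the supremum of $\iint(2\varphi\,\partial_x\chi_n-\varphi^2S^n)$ over test functions $\varphi$.

\step{4}{Proof of \textup{(iii)}} Suppose that a weak solution exists, and use \eqref{eq:neg} with $\int\psi=1$. By Chebyshev's inequality there is $C>0$ with the following property. For a.e.\ $x\geq1$, the set of times at which $P(S_t(x))\geq-Cx$ has measure at least $\frac12$ with respect to $\psi\dd t$. At these times $S_t(x)\geq\leb(\{s\in(0,1):P(s)<-Cx\})$. Hence
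\[
2=\iint\psi S\geq\frac12\int_1^\infty\leb(\{s\in(0,1):P(s)<-Cx\})\dd x=\frac1{2C}\int_0^1(|P(s)|-C)_+\dd s,
\]
so $\mathrm{(H_0)}$ holds.

\step{5}{Proof of \textup{(iv)}} Fix $r$ with $2\sqrt{\Gamma(2/r)}<\frac12$, and put $R=2+r$. For $K>\max\{1,1/T\}$, choose $V,W\in C_c^\infty(\R)$ with $|V'|,|W'|\leq K$ and with $V'=-K$, $W'=K$ on $[-R,R]$. Suppose that a segregated solution exists on $[0,T)$. Its ordering is $A=(0,1)$. By \eqref{eq:levy}, $\{\frac12\leq F_t\leq\frac32\}\subset[-R,R]$ for $t\leq1/K$.

Fix $\eta\in C_c^\infty((\frac12,\frac32))$ with $0\leq\eta\leq1$ and $\eta(1)=1$. For a.e.\ $t\leq1/K$, \eqref{eq:F} gives
\[
\ddt\int\eta(F)\dd x=-\int\eta''(F)SP(S)\dd x+K\int_0^2\eta'(y)\operatorname{sgn}(y-1)\dd y\leq C_*-2K.
\]
Here $C_*=2\|\eta''\|_\infty(R\,\Gamma(1)+P(\infty))$, since $|sP(s)|\leq\Gamma(1)+P(\infty)s$ by \eqref{eq:Gamma}. This constant does not depend on $K$. As $\int\eta(F_0)\dd x\leq1$, we obtain
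\[
0\leq\int\eta(F_{1/K})\dd x\leq C_*/K-1,
\]
which is false when $K>C_*$.
\end{proof}

\section{Uniqueness and Non-Uniqueness}\label{sec:unique}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
\step{1}{Proof of \textup{(i)}} Monotone couplings are optimal on the line, so \eqref{eq:order} gives $\mathsf d(t)=\int_0^2|u_t-\hat u_t|\dd y$. Apply Lemma \ref{lem:L1} with $\beta=b(y,u)$ and $\hat\beta=b(y,\hat u)$. Then exchange the two solutions and add the inequalities. This gives first $\mathsf d(t)\leq\mathsf d(0)+4Kt$. By \eqref{eq:onesided} and Jensen's inequality, it also gives
\[
\mathsf d(t)\leq\mathsf d(0)+\int_0^t\int_0^2\omega(|u_s-\hat u_s|)\dd y\dd s\leq\mathsf d(0)+2\int_0^t\omega(\mathsf d(s)/2)\dd s.
\]
The remaining statements follow from the lemmas of Osgood and Gronwall.

\step{2}{Proof of \textup{(ii)}} Let $N$ be the number of boundary points of $A$, and let $D=(F-\hat F-\eps)_+$, which has compact support in $x$. On $\{D>0\}$, the values $\one_A(F)$ and $\one_A(\hat F)$ can differ only if $\hat F$ lies at most $\|D\|_\infty+\eps$ below a boundary point. The set where this happens has $\hat S$-measure at most $N(\|D\|_\infty+\eps)$. We write
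\[
Sb(F,x)-\hat Sb(\hat F,x)=(S-\hat S)b(F,x)+\hat S\big(b(F,x)-b(\hat F,x)\big)
\]
and test the difference of the two equations \eqref{eq:F} with $D$. With norms taken in $x$,
\[
\frac12\ddt\|D\|_2^2+c\|\partial_xD\|_2^2\leq K\|D\|_2\|\partial_xD\|_2+2KN\|D\|_\infty(\|D\|_\infty+\eps).
\]
Since $\|D\|_\infty^2\leq\|D\|_2\|\partial_xD\|_2$, Young's inequality gives $\ddt\|D\|_2^2\leq C\|D\|_2^2+C\eps^2$, with $C$ independent of $\eps$. Gronwall's lemma and the limit $\eps\to0$ show that $F\leq\hat F$. By symmetry, $F=\hat F$.
\end{proof}

\subsection{Non-uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:nonunique}]
Fix $s_0>0$ such that $8s_0+2(P(2s_0)-P(0))<1$. The construction involves a large constant $M$, which depends only on $f$ and $s_0$ and is specified in Step 3. After $M$ we choose, in this order, a small $x_0\in(0,\frac12)$, lengths $L_1,L_2\geq1$, and a small time $T_0$.

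\step{1}{Cells and potentials} The function $r(a):=\sqrt{a/\omega(a)}$ is continuous and non-decreasing. It tends to $0$ as $a\to0$, because $r(a)^2\leq\int_0^a\mathrm ds/\omega(s)$. For $0<x\leq x_0$, let $d(x):=\max\{a\in(0,1]:r(a)\leq x\}$. If $x_0$ is small, then $d$ is positive and non-decreasing, and $d(x)=x^2\omega(d(x))\leq x/2$. Define
\[
d_k:=d(x_k),\qquad x_{k+1}:=x_k-d_k,\qquad J_k:=(x_{k+1},x_k)\qquad(k\geq0).
\]
Then $x_k\downarrow0$, $x_k\leq2x_{k+1}$, $d_{k+1}\leq d_k$ and $x_k^{-2}=\omega(d_k)/d_k$.

Let $v_k$ be the continuous function that vanishes outside $(x_{k+1},x_k+d_k)$, satisfies
\[
v_k(x)=-Mx_k^{-2}(x-x_{k+1})\qquad\text{on }[x_{k+1},x_k+d_k/2],
\]
and is affine on $[x_k+d_k/2,x_k+d_k]$. By the concavity of $\omega$,
\[
|v_k(x)-v_k(x')|\leq3M\frac{\omega(d_k)}{d_k}\min\{|x-x'|,d_k\}\leq3M\omega(|x-x'|).
\]
For $k\geq1$, the function $v_k$ vanishes outside $(x_{k+1},x_{k-1})$. So no two $v_k$ with indices of the same parity are non-zero at the same point. Set $g(x):=\min\{(x-L_2)_+,1\}-\min\{(-L_1-x)_+,1\}$ and
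\[
V':=g+\sum_{k\text{ even}}v_k,\qquad W':=g+\sum_{k\text{ odd}}v_k.
\]
These functions are bounded and have modulus of continuity $C\omega$.

\step{2}{The stationary state} Let $E:=(-\infty,0)\cup\bigcup_{k\text{ even}}J_k$. Define $U$ by $U(0)=0$ and
\[
U':=\one_EV'+\one_{E^c}W'=g+\sum_kv_k\one_{J_k}\quad\text{a.e.}
\]
Let $\sigma$ be the inverse of $f'$, extended by $0$ on $(-\infty,f'(0^+)]$ if $f'(0^+)$ is finite. Note that $(P\circ\sigma)'=\sigma$. Put
\[
S^*:=\sigma(f'(s_0)-U),\qquad\varrho^*:=S^*\one_E,\qquad\mu^*:=S^*\one_{E^c}.
\]
On $(0,x_0)$ we have $|U'|\leq M\omega(d_0)$. So, for small $x_0$, $S^*$ is well defined, with $s_0\leq S^*\leq2s_0$ on $[-L_1,L_2]$ and $|\partial_xS^*|\leq1$ on $(0,x_0)$.

Each of the two tails outside $[-L_1,L_2]$ has mass at most
\[
2s_0+\int_{-\infty}^{f'(2s_0)}\sigma=2s_0+P(2s_0)-P(0).
\]
The total mass is therefore less than $1$ when $L_1=L_2=1$. Increasing $L_1$ lengthens a plateau of $\varrho^*$ only, and increasing $L_2$ lengthens a plateau of $\mu^*$ only. We choose these lengths so that both masses equal $1$.

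Let $F^*,u^*$ correspond to $S^*$, and let $A:=(u^*)^{-1}(E)$. Since $\partial_xP(S^*)=-S^*U'$, the function $F^*$ is a stationary solution of \eqref{eq:F}. The set $\{S^*>0\}$ is an interval, so $u^*$ extends to a continuous map $[0,2]\to[-\infty,\infty]$. By construction,
\begin{equation}\label{eq:hill}
b(F^*(z),z+w)=U'(z)-Mx_k^{-2}w\qquad(z\in J_k,\ 0\leq w\leq d_k/2).
\end{equation}

\step{3}{A growing perturbation} Since Osgood's condition fails, the relation $\int_0^{a(t)}\mathrm ds/\omega(s)=t$ defines a solution of $\dot a=\omega(a)$ with $a(0)=0$ and $a(t)>0$ for $t>0$. Let $R(t):=r(a(t))$. By concavity,
\[
2R\dot R=1-\frac{a\,\omega'(a)}{\omega(a)}\in[0,1]\qquad\text{for a.e.\ }t.
\]
Set $\phi(\zeta):=[(\zeta-1)(2-\zeta)]_+^2$, and define $w(0,\cdot):=0$ and
\[
w(t,z):=a(t)\,\phi\big(z/R(t)\big)\qquad(0<t<T_0).
\]
Choose $T_0$ so small that $a\leq1$, $2R<x_0$ and $\omega(a)\|\phi'\|_\infty\leq\frac12$. Since $a/R^2=\omega(a)$ and $R\leq1$,
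\begin{equation}\label{eq:w}
|\partial_tw|\leq\omega(a)(\phi+|\phi'|),\qquad|\partial_zw|\leq\omega(a)|\phi'|\leq\tfrac12,\qquad\partial_{zz}w=\omega(a)\phi''.
\end{equation}
So $\hat F(t,z+w(t,z)):=F^*(z)$ defines a mass function on $[0,T_0)$, with pseudo-inverse $\hat u_t=u^*+w(t,u^*)$. We claim that
\begin{equation}\label{eq:super}
\cR[\hat F]\geq b(\hat F,x)\,\partial_x\hat F\qquad\text{a.e.}
\end{equation}

Equality holds where $z\notin[R,2R]$, so let $z\in J_k\cap(R,2R)$. From $x_k>R=r(a)$ we get $d_k\geq a$, and hence $w\leq a/16\leq d_k/2$. Thus \eqref{eq:hill} applies. We also have $x_k\leq2z\leq4R$, so that $x_k^{-2}w\geq\omega(a)\phi/16$. Put $\theta:=(1+\partial_zw)^{-1}\in[\frac23,2]$. At the point $x=z+w$,
\[
\partial_x\hat F=\theta S^*(z),\qquad\cR[\hat F]-b(\hat F,x)\partial_x\hat F=\theta S^*(z)\,(\mathcal N-\partial_tw),
\]
where $\mathcal N:=-\partial_zP(\theta S^*)/S^*-b(F^*(z),z+w)$. Using \eqref{eq:hill} and $U'=-P'(S^*)\partial_zS^*/S^*$, we compute
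\[
\mathcal N=\theta^2P'(\theta S^*)\,\partial_{zz}w-\frac{\partial_zS^*}{S^*}\big(\theta P'(\theta S^*)-P'(S^*)\big)+Mx_k^{-2}w.
\]
On $[s_0/2,4s_0]$, the function $P'$ is positive and Lipschitz. So $\kappa:=\theta^2P'(\theta S^*)$ lies in an interval $[\kappa_0,\kappa_1]\subset(0,\infty)$, and the middle term is bounded by $C_0|\partial_zw|$. The constants $\kappa_0,\kappa_1,C_0$ depend only on $f$ and $s_0$. By \eqref{eq:w},
\[
\mathcal N-\partial_tw\geq\omega(a)\Big[\kappa\phi''-(C_0+1)|\phi'|+\Big(\frac M{16}-1\Big)\phi\Big].
\]
At both ends of $(1,2)$ we have $\phi''\to2$ and $\phi'\to0$, while $\phi$ is bounded away from $0$ on compact subsets of $(1,2)$. Hence the bracket is non-negative once $M$ is large in terms of $\kappa_0,\kappa_1,C_0$. This fixes $M$ and proves \eqref{eq:super}.

\step{4}{The second solution} We truncate the drift at $\hat u$, as in the classical method of sub- and supersolutions. For $t<T_0$, set
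\[
c_1(t,y,x):=V'(\max\{x,\hat u_t(y)\}),\qquad c_2(t,y,x):=W'(\max\{x,\hat u_t(y)\}),
\]
with $V'(+\infty)=W'(+\infty)=1$. For $t\geq T_0$, set $c_1=V'(x)$ and $c_2=W'(x)$. These functions are bounded, and continuous in $y\in[0,2]$. Proposition \ref{prop:scalar} provides a mass function $F$ with $F_0=F^*$ and bounded density.

On $[0,T_0)$, Lemma \ref{lem:L1} applies to $F$ and $\hat F$, with $\beta=b(y,\max\{u,\hat u\})$ and $\hat\beta=b(y,\hat u)$. These two functions agree on $\{\hat u>u\}$, and $u_0=\hat u_0$. Hence $u_t\geq\hat u_t$ for $t<T_0$. The truncation is therefore inactive, and $F$ solves \eqref{eq:F} for all times. By Lemma \ref{lem:equiv}(b), it defines a global segregated weak solution with data $(\varrho^*,\mu^*)$ and ordering $A$. For $0<t<T_0$, we have $u_t\geq\hat u_t>u^*$ on a non-empty open interval, so this solution is not the stationary one.
\end{proof}

\end{document}
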